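\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Rem}{Remark}[section]
\newtheorem{Example}{Example}[section]
\numberwithin{equation}{section}

\def\bbe{\mathbb E}
\def\bbp{\mathbb P}
\def\bbr{\mathbb R}
\def\one{\mathbf 1}
\def\bpi{\boldsymbol\pi}
\def\cP{\mathcal P}
\def\cT{\mathcal T}
\def\eqL{\stackrel{\mathcal L}{=}}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{On the Rigidity of the Limiting Shape of Markovian Random Young Tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Consider a word generated by an irreducible, aperiodic Markov chain
on $m$ ordered letters. Houdr\'e and Litherland expressed the limiting shape
of its Young tableau as a functional of a Brownian motion, whose covariance
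matrix $\Sigma$ is that of the letter counts. We prove a converse: the law of
the limiting shape determines $\Sigma$ up to a relabeling of the letters.
Without any cyclic assumption, the shape is a multiple of the spectrum of the
traceless GUE if and only if the transition matrix is normal, with its
eigenvalues on a circle internally tangent to the unit circle at $1$. For
cyclic chains, the limiting law of the top row alone determines $\Sigma$.
Finally, for almost every doubly stochastic chain with $m\ge3$, and almost
every cyclic chain with $m\ge4$, the limiting law of the top row is not that
of the largest eigenvalue of any Gaussian Hermitian matrix, whatever its size,
mean and covariance.
\end{abstract}

\section{Introduction}

Let $LI_n$ be the length of the longest weakly increasing subsequence of a
random word of length $n$ on $m$ ordered letters. It is the length of the top
row of the Young tableau attached to the word by the
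Robinson--Schensted--Knuth correspondence. For iid uniform letters, the work
of Kerov \cite{Ke}, Tracy and Widom \cite{TW} and Johansson \cite{Jo} shows
that the centered and scaled rows converge to the spectrum of the $m\times m$
traceless Gaussian unitary ensemble (GUE). Non-uniform iid letters lead to
direct sums of GUE matrices \cite{ITW,HX}. These laws can also be written as
maximal functionals of Brownian motion, following Baryshnikov \cite{Ba} and
Gravner, Tracy and Widom \cite{GTW}.

Kuperberg \cite{Ku} conjectured that the GUE limit persists for Markov chains
whose transition matrix $P$ is cyclic, that is, $p_{i,j}=p_{i+1,j+1}$ with
indices modulo $m$. Chistyakov and G\"otze \cite{ChG} proved this for $m=2$.
Houdr\'e and Litherland \cite{HL1,HL2} then identified the limiting shape for
every irreducible, aperiodic chain. It is a functional of a Brownian motion
whose covariance matrix $\Sigma$ is the asymptotic covariance matrix of the
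letter counts. For cyclic chains they found a spectral condition on $P$ which
is equivalent to $\Sigma$ being proportional to the uniform iid covariance
\cite[Theorem 6.3]{HL1}. It always holds for $m=3$ and can fail for $m\ge4$.
Symmetric chains are also treated in \cite{HL2}.

This criterion concerns covariance matrices. It is sufficient for a GUE limit.
To make it necessary, one has to know that a different covariance cannot
produce the same law, and this step is not proved in \cite{HL1}. It needs an
argument, since the functional is far from injective, and since distinct
covariances do sometimes give the same law (Remark~\ref{rem:rev}).

The closest later work is that of Houdr\'e and Kidonakis \cite{HK}. They show
that the limit has a Gaussian matrix representation when $\Sigma$ is isotropic
on the trace-zero hyperplane, and they describe the corresponding transition
matrices. They also prove a conditional rigidity theorem: in the nondegenerate
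case, isotropy is necessary if the top row, conditioned on each possible
endpoint $d$ of the Brownian motion, is to be the largest eigenvalue of a
matrix with diagonal $d$ and independent Gaussian off-diagonal entries.
Lastly, using small deviations and Brownian motion in cones, they exhibit
chains whose top row is not the largest eigenvalue of any centered Gaussian
matrix of size $m$. These are a four-letter cyclic chain, and the three-letter
doubly stochastic chains for which a certain correlation lies in $(-1,-1/2)$.

We prove rigidity from the unconditioned law, and we exclude Gaussian matrices
of all sizes. First, for every irreducible, aperiodic chain, the law of the
limiting shape determines $\Sigma$ up to a relabeling of the letters
(Theorem~\ref{thm:shape}). This gives a necessary and sufficient condition for
a GUE limit among all such chains, and two one-dimensional laws already decide
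the matter (Theorem~\ref{thm:gue}). Second, in Kuperberg's cyclic class, the
limiting law of $LI_n$ alone determines $\Sigma$, for every $m$
(Theorem~\ref{thm:cyclic}). Third, for almost every doubly stochastic chain
with $m\ge3$, and almost every cyclic chain with $m\ge4$, this law is not that
of the largest eigenvalue of a Gaussian Hermitian matrix of any size, centered
or not (Theorem~\ref{thm:generic}). Both ranges of $m$ are optimal. We also
determine when the block-matrix conjecture of \cite[Section 7]{HL1} holds.

Section 2 recalls the limit theorem and estimates exponential moments of the
Brownian functional. Section 3 recovers $\Sigma$ from the whole shape. Section
4 locates each entry of $\Sigma$ in the upper tail of the top row. Section 5
turns to the lower tail and to random matrices, and Section 6 lists the
questions that remain open.

\section{The Brownian Functional}

We identify the alphabet with $[m]=\{1,\dots,m\}$, $m\ge2$. A \emph{chain} is
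an irreducible, aperiodic, homogeneous Markov chain on $[m]$, started from its
stationary distribution $\bpi=(\pi_1,\dots,\pi_m)$. If $a_n\in\bbr^m$ lists
the numbers of occurrences of the letters up to time $n$, we put
$\Sigma=(\sigma_{ij})=\lim_n\Cov(a_n)/n$. Then $\Sigma\one=0$, where
$\one=(1,\dots,1)^T$. We also write
\[
J=\one\one^T,\qquad H=I-J/m,\qquad D_{ij}=\sigma_{ii}+\sigma_{jj}-2\sigma_{ij}.
\]
If $P$ is doubly stochastic, the indicator vectors of the states at times $0$
and $k$ have cross-covariance $P^kH/m$. Summing over $k$ gives
\begin{equation}\label{eq:Z}
m\Sigma=Z+Z^T-H,\qquad Z=\sum_{k\ge0}P^kH .
\end{equation}
Here $Z$ vanishes on $\one$ and is the inverse of $I-P$ on $\one^\perp$.

Let $B=(B^1,\dots,B^m)$ be a Brownian motion with covariance $t\Sigma$. A
\emph{path} on $[0,T]$ in a finite partially ordered set $\cP$ is a
nondecreasing, right-continuous map $\gamma:[0,T)\to\cP$. Given vectors
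$u_p\in\bbr^m$, $p\in\cP$, define
\begin{equation}\label{eq:L}
G(\gamma)=\int_0^T\langle u_{\gamma(t)},dB(t)\rangle,
\qquad L(T)=\max_\gamma G(\gamma).
\end{equation}
By Brownian scaling, $L(T)\eqL\sqrt T\,L(1)$.

Let $\cT$ be the set of permutations $\tau$ with
$\pi_{\tau(1)}\ge\dots\ge\pi_{\tau(m)}$. Let $\cP_r$ be the family of the sets
$\{\tau(1),\dots,\tau(r)\}$, $\tau\in\cT$, with $A\preceq A'$ when
$|A\cap[\ell]|\ge|A'\cap[\ell]|$ for all $\ell$. Denote by $V^r_\infty$ the
variable $L(1)$ for $\cP=\cP_r$ and $u_A=\sum_{\ell\in A}e_\ell$, where
$(e_\ell)$ is the standard basis. Put $V^0_\infty=0$ and
$R^r_\infty=V^r_\infty-V^{r-1}_\infty$.

\begin{theorem}[Houdr\'e and Litherland \cite{HL1,HL2}]\label{thm:HL}
For every chain, the row lengths $R^1_n\ge\dots\ge R^m_n$ of the Young tableau
satisfy
\[
\Bigl(\frac{R^r_n-n\pi_{\tau(r)}}{\sqrt n}\Bigr)_{1\le r\le m}
\Rightarrow R_\infty:=(R^1_\infty,\dots,R^m_\infty),\qquad\tau\in\cT .
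\]
\end{theorem}

Only the notation differs from theirs. The letters more probable than
$\tau(r)$ belong to every set of $\cP_r$ and give their Gaussian term. The
other elements of $\gamma(t)$ trace non-intersecting staircases, whose jump
times are the parameters of their maximal term, with the index set as written
in \cite{HL2}.

Let $\lambda=(\lambda_1\ge\dots\ge\lambda_m)$ be the spectrum of
$M-(\operatorname{tr}M/m)I$, where $M$ is Hermitian with density proportional
to $\exp(-\operatorname{tr}M^2/2)$. Comparing Theorem~\ref{thm:HL} with
\cite{Ke,Jo} in the uniform iid case, and rescaling, one has
\begin{equation}\label{eq:gue}
R_\infty\eqL\sqrt c\,\lambda\qquad
\text{if $\bpi$ is uniform and $\Sigma=cH$.}
\end{equation}

In the next two lemmas $\Sigma$ need not come from a chain. Their proofs
follow the usual pattern of the double-sum method for Gaussian suprema
\cite{Pi}. In Sections 2--4, $T$ is a nonnegative integer. The letter $C$
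denotes positive constants which may depend on the covariance matrices and on
$(\cP,u)$, but not on time. The notation $f\asymp g$ means
$C^{-1}g\le f\le Cg$.

\begin{lemma}\label{lem:upper}
Let $q(p)=u_p^T\Sigma u_p$, and suppose that $q$ attains its maximum $q^*$ at
exactly $k$ points of $\cP$. Then
\[
e^{q^*T/2}\le\bbe e^{L(T)}\le C(1+T)^{k-1}e^{q^*T/2}.
\]
\end{lemma}

\begin{proof}
A constant path gives the lower bound. For the upper bound, it suffices to
treat the paths with values in one totally ordered subset
$p_1\prec\dots\prec p_N$. Such a path $\gamma$ is given by times
$0=t_0\le\dots\le t_N=T$. Let $\bar\gamma$ be the path with times
$n_\ell=\lfloor t_\ell\rfloor$. Summation by parts gives
\[
G(\gamma)\le G(\bar\gamma)+C\sum_{\ell<N}\omega(n_\ell),\qquad
\omega(n)=\max_{0\le t\le1}|B(n+t)-B(n)| .
\]
Under the probability with density
$e^{G(\bar\gamma)}/\bbe e^{G(\bar\gamma)}$, the process $B$ acquires the
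drift $\Sigma u_{\bar\gamma(t)}$ on $[0,T)$. This drift is bounded, so each
exponential moment of $\sum_\ell\omega(n_\ell)$ is bounded uniformly in
$\bar\gamma$ and $T$. The paths which round to $\bar\gamma$ therefore
contribute at most
\[
C\,\bbe e^{G(\bar\gamma)}=Ce^{q^*T/2}\prod_{\ell=1}^N
e^{-(q^*-q(p_\ell))(n_\ell-n_{\ell-1})/2}.
\]
Sum over the increments $n_\ell-n_{\ell-1}$. Those with $q(p_\ell)<q^*$ give
convergent geometric series. There are at most $k$ others, and if there are
any, one of them is determined by the requirement that the total be $T$.
\end{proof}

For paths in the alphabet itself we always take $u_\ell=e_\ell$. Let
$U_\ell(T)$ be the maximum of $G$ over the paths on $[0,T]$ in
$\{1,\dots,\ell\}$. Then $U_1\le\dots\le U_m$, and $V^1_\infty=U_m(1)$ when
$\bpi$ is uniform.

\begin{lemma}\label{lem:two}
Suppose that all the diagonal entries of $\Sigma$ equal $s$, and that
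$D_{\ell\ell'}>0$ for $\ell\ne\ell'$. Then, for $1\le i\le j\le m$,
\[
\bbe e^{U_i(T)}\asymp\bbe e^{(U_i(T)+U_j(T))/2}\asymp(1+T)^{i-1}e^{sT/2}.
\]
\end{lemma}

\begin{proof}
The first quantity is at most the second. The variable $(U_i+U_j)/2$ has the
form \eqref{eq:L}, for the product order on $[i]\times[j]$ and
$u_{(\ell,\ell')}=(e_\ell+e_{\ell'})/2$. Here
$q(\ell,\ell')=s-D_{\ell\ell'}/4$ has $i$ maximizers, so
Lemma~\ref{lem:upper} gives the upper bound.

For the lower bound, let $\gamma$ range over the $N=\binom{T+i-1}{i-1}$ paths
in $[i]$ with integer jump times, and put $S=\sum_\gamma e^{G(\gamma)/2}$. Two
paths with times $(t_\ell)$ and $(t'_\ell)$ disagree on a set of measure at
least $\max_\ell|t_\ell-t'_\ell|$. Hence
\[
\bbe S^2=e^{sT/2}\sum_{\gamma,\gamma'}
\exp\Bigl(-\frac18\int_0^TD_{\gamma(t)\gamma'(t)}\,dt\Bigr)\le CNe^{sT/2}.
\]
Since $\sum_\gamma e^{G(\gamma)}\le e^{U_i(T)/2}S$, the Cauchy--Schwarz
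inequality gives $N^2e^{sT}\le\bbe e^{U_i(T)}\,\bbe S^2$. Thus
$\bbe e^{U_i(T)}\ge C^{-1}Ne^{sT/2}$.
\end{proof}

\section{Rigidity of the Limiting Shape}

The exponential growth rate in Lemma~\ref{lem:upper} is enough to recover the
covariance matrix from the whole shape.

\begin{theorem}\label{thm:shape}
For every chain and all $\theta_1>\dots>\theta_m>0$,
\begin{equation}\label{eq:rate}
\lim_{T\to\infty}\frac2T\log\bbe\,e^{\sqrt T\langle\theta,R_\infty\rangle}
=\max_{\tau\in\cT}\sum_{i,j=1}^m\theta_i\theta_j\sigma_{\tau(i)\tau(j)} .
\end{equation}
If two chains on $[m]$, with data $(\Sigma,\cT)$ and $(\Sigma',\cT')$, have
limiting shapes of the same law, then there are $\tau\in\cT$ and
$\tau'\in\cT'$ such that
$\sigma_{\tau(i)\tau(j)}=\sigma'_{\tau'(i)\tau'(j)}$ for all $i,j$.
\end{theorem}

\begin{proof}
With $\theta_{m+1}=0$, we have
$\langle\theta,R_\infty\rangle=\sum_r(\theta_r-\theta_{r+1})V^r_\infty$, and
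the coefficients are positive. This is therefore $L(1)$ for the product order
on $\cP=\cP_1\times\dots\times\cP_m$ and the vectors
\[
u_{(A_1,\dots,A_m)}=\sum_r(\theta_r-\theta_{r+1})\sum_{\ell\in A_r}e_\ell .
\]
By Lemma~\ref{lem:upper}, the limit in \eqref{eq:rate} is $q^*$, where
\[
\sqrt{q^*}=\max_{|x|\le1}\ \max_{p\in\cP}\ \langle u_p,\Sigma^{1/2}x\rangle .
\]
Fix $y=\Sigma^{1/2}x$, and choose $\tau\in\cT$ so that letters of equal
probability are listed in decreasing order of $y_\ell$. Then
$\{\tau(1),\dots,\tau(r)\}$ maximizes $\sum_{\ell\in A}y_\ell$ over
$A\in\cP_r$, for all $r$ simultaneously. For these nested sets,
$u_p=\sum_i\theta_ie_{\tau(i)}$. So only such vectors matter in computing
$q^*$, which proves \eqref{eq:rate}.

If the two shapes have the same law, \eqref{eq:rate} shows that the polynomial
\[
\prod_{\tau\in\cT}\prod_{\tau'\in\cT'}\ \sum_{i,j}\theta_i\theta_j
\bigl(\sigma_{\tau(i)\tau(j)}-\sigma'_{\tau'(i)\tau'(j)}\bigr)
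\]
vanishes on a nonempty open set. One of its factors is thus identically zero.
\end{proof}

\begin{Rem}\label{rem:rev}
Some relabeling must be allowed. Reversing both time and the alphabet maps
paths to paths, so reversing the order of the letters never changes the law of
$R_\infty$, although it usually changes $\Sigma$. The ambiguity disappears for
the iid covariance $\Sigma_{\bpi}=\operatorname{diag}(\bpi)-\bpi\bpi^T$, which
is invariant under exchanges of equally probable letters. Thus a chain has
$\sqrt c$ times the limiting shape of the iid word with the same $\bpi$ if and
only if $\Sigma=c\Sigma_{\bpi}$.
\end{Rem}

To recognize the GUE, much less than the joint law is needed.

\begin{theorem}\label{thm:gue}
For every chain and every $c>0$, the following are equivalent.
\begin{enumerate}
\item[(i)] $R_\infty\eqL\sqrt c\,\lambda$.
\item[(ii)] $V^1_\infty\eqL\sqrt c\,\lambda_1$ and, separately,
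$V^2_\infty\eqL\sqrt c\,(\lambda_1+\lambda_2)$.
\item[(iii)] $\bpi$ is uniform and $\Sigma=cH$.
\item[(iv)] $PP^T=P^TP$, and all the eigenvalues of $P$ lie on the circle
$1-|z|^2=mc\,|1-z|^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:gue}, (iii) implies (i), and (i) clearly implies (ii). Assume
(ii), and put $s=c(m-1)/m$. By \eqref{eq:gue} and Lemma~\ref{lem:two} for the
matrix $cH$,
\[
\bbe\,e^{\sqrt T\,V^1_\infty}\asymp(1+T)^{m-1}e^{sT/2}.
\]
Lemma~\ref{lem:upper}, applied to $\cP_1$ and $\Sigma$, now forces $q^*=s$ and
$k\ge m$. So $\cP_1$ contains all $m$ letters, which means that $\bpi$ is
uniform, and $\sigma_{ii}=s$ for all $i$. Consequently $\cP_2$ contains all
pairs. Comparing the growth rates for $V^2_\infty$ under $\Sigma$ and under
$cH$ gives
\[
\max_{i\ne j}\,(2s+2\sigma_{ij})=2s-2c/m .
\]
Hence $\sigma_{ij}\le-c/m$ for $i\ne j$. Since the rows of $\Sigma$ sum to
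zero, equality holds throughout, and (iii) follows.

A normal matrix with $P\one=\one$ also satisfies $P^T\one=\one$. Thus $P$ is
doubly stochastic under either (iii) or (iv). By \eqref{eq:Z}, $\Sigma=cH$
then means that $Z-\frac12(1+mc)H$ is antisymmetric. Equivalently,
$(I-P)^{-1}$ is normal on $\one^\perp$ and its eigenvalues have real part
$(1+mc)/2$. This is (iv), because
\begin{equation}\label{eq:circle}
2\operatorname{Re}\frac1{1-z}-1=\frac{1-|z|^2}{|1-z|^2}.\qedhere
\end{equation}
\end{proof}

\begin{Rem}
The new implication is that (ii) gives (iii). The equivalence of (iii) and
(iv) is linear algebra; for descriptions of these transition matrices see also
\cite{HL2,HK}. Cyclic matrices are normal, and for them (iv) is the condition
of \cite[Theorem 6.3]{HL1}, namely that $\operatorname{Re}(z/(1-z))$ be the
same for all eigenvalues $z\ne1$.
\end{Rem}

\section{Fine Structure of the Top Row}

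The growth rate of the exponential moments of the top row depends only on the
diagonal of $\Sigma$. We now show that, when this diagonal is constant, the
other entries appear in the polynomial factor, at an order determined by their
distance from the diagonal. If all the diagonal entries of $\Sigma$ equal $s$,
put
\[
f_\Sigma(T)=e^{-sT/2}\,\bbe e^{U_m(T)}=e^{-sT/2}\,\bbe e^{\sqrt T\,U_m(1)} .
\]

\begin{proposition}\label{prop:entry}
Let $\Sigma$ and $\Sigma'$ be positive definite, with all diagonal entries
equal to $s$. Suppose that they differ only at $(i,j)$ and $(j,i)$, where
$i<j$, and that $\sigma_{ij}<\sigma'_{ij}$. Then, for large $T$,
\[
f_\Sigma(T)-f_{\Sigma'}(T)\asymp T^{\,m-(j-i)} .
\]
\end{proposition}

As in Lindeberg's method, we change the covariance on one unit time interval
at a time. We also use Slepian's inequality \cite{Sl}: if two centered
Gaussian vectors $\xi,\xi'$ have the same variances and
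$\Cov(\xi_k,\xi_\ell)\le\Cov(\xi'_k,\xi'_\ell)$ for all $k,\ell$, then
$\max_k(\xi_k+x_k)$ stochastically dominates $\max_k(\xi'_k+x_k)$, for any
constants $x_k$.

\begin{proof}
\emph{Step 1: one interval.} For $\ell\le\ell'$, let $W_{\ell,\ell'}$ be the
maximum of $G$ over the paths on $[0,1]$ in $\{\ell,\dots,\ell'\}$. For
vectors with $a_1\le\dots\le a_m$ and $b_1\ge\dots\ge b_m$, define
\[
\Psi(a,b)=\exp\max_{\ell\le\ell'}(a_\ell+W_{\ell,\ell'}+b_{\ell'}),\qquad
\Delta(a,b)=\bbe_\Sigma\Psi(a,b)-\bbe_{\Sigma'}\Psi(a,b).
\]
By the monotonicity of $a$ and $b$,
\begin{equation}\label{eq:Psi}
\Psi(a,b)=\sup_\gamma\exp\bigl(a_{\gamma(0)}+G(\gamma)+b_{\gamma(1-)}\bigr).
\end{equation}
We claim that, with $C$ independent of $a$ and $b$,
\begin{equation}\label{eq:Dup}
0\le\Delta(a,b)\le Ce^{(a_i+a_j)/2}\,e^{(b_i+b_j)/2}.
\end{equation}

Each $G(\gamma)$ has variance $s$ under both laws. The covariance of
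$G(\gamma)$ and $G(\gamma')$ is $\int_0^1\sigma_{\gamma(t)\gamma'(t)}dt$,
which does not decrease when $\Sigma$ is replaced by $\Sigma'$. Apply
Slepian's inequality to finite families increasing to the set of paths with
rational jump times. Monotone convergence gives $\Delta\ge0$.

Next, let $\Psi_i$ be the supremum in \eqref{eq:Psi} over the paths which
never take the value $i$. It does not involve $B^i$, so it has the same law
under $\Sigma$ and $\Sigma'$. Any other path has
$\gamma(0)\le i\le\gamma(1-)$, and so
$0\le\Psi-\Psi_i\le\exp(a_i+b_i+W_{1,m})$. Thus $\Delta\le Ce^{a_i+b_i}$.
The same holds with $j$ in place of $i$, and the geometric mean of the two
bounds is \eqref{eq:Dup}.

For a lower bound we need vectors which favor the constant paths at $i$ and
$j$. Given $\rho\ge1$, put
\[
a^\rho_\ell=\begin{cases}-\rho,&\ell<i,\\0,&i\le\ell<j,\\\rho,&\ell\ge j,\end{cases}
\qquad
b^\rho_\ell=\begin{cases}\rho,&\ell\le i,\\0,&i<\ell\le j,\\-\rho,&\ell>j.\end{cases}
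\]
Let $\mathcal A_\rho$ consist of the nondecreasing $a$ with
$a_j-a_i\ge\rho-1$ and $a_\ell-a_i\le a^\rho_\ell+1$ for all $\ell$. Let
$\mathcal B_\rho$ consist of the nonincreasing $b$ with $b_i-b_j\ge\rho-1$ and
$b_\ell-b_j\le b^\rho_\ell+1$ for all $\ell$. We claim that, for all large
$\rho$,
\begin{equation}\label{eq:Dlow}
\Delta(a,b)\ge e^{a_i+b_j},\qquad a\in\mathcal A_\rho,\ b\in\mathcal B_\rho .
\end{equation}
By adding constants to $a$ and $b$, we may assume that $a_i=b_j=0$. Then
$a_i+b_i=\rho+x$ and $a_j+b_j=\rho+y$, with $x,y\in[-1,1]$. For every other
pair $\ell\le\ell'$ we have $a_\ell+b_{\ell'}\le2$. Hence
\[
0\le\Psi(a,b)-e^\rho\,e^{\max(x+B^i(1),\,y+B^j(1))}\le e^{2+W_{1,m}} .
\]
With $\delta=\sqrt{D_{ij}}$ and $\Phi$ the standard normal distribution
function,
\[
\bbe\,e^{\max(x+B^i(1),\,y+B^j(1))}=e^{s/2}\Bigl[
e^x\Phi\Bigl(\frac{x-y}\delta+\frac\delta2\Bigr)
+e^y\Phi\Bigl(\frac{y-x}\delta+\frac\delta2\Bigr)\Bigr].
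\]
The derivative of this expression in $\delta$ is
$e^{s/2+x}\Phi'((x-y)/\delta+\delta/2)>0$, and $\delta$ is strictly larger for
$\Sigma$ than for $\Sigma'$. By compactness of $[-1,1]^2$, we get
$\Delta(a,b)\ge C^{-1}e^\rho-C$, with $C$ independent of $\rho,a,b$. This
proves \eqref{eq:Dlow}.

\medskip
\emph{Step 2: telescoping.} Let $U=(U_\ell)$ be built from a Brownian motion
with matrix $\Sigma$. For an independent one with matrix $\Sigma'$, let
$U^*_\ell(t)$ be the maximum of $G$ over the paths on $[0,t]$ in
$\{\ell,\dots,m\}$. Reversing time and the alphabet turns $U^*(t)$ into a
vector of the same kind as $U(t)$, so the estimates for $U$ apply to $U^*$
with $\ell$ replaced by $m+1-\ell$.

For $t=0,\dots,T$, consider the continuous centered Gaussian process with
independent increments whose covariance per unit time is $\Sigma$ on $[0,t]$
and $\Sigma'$ on $[t,T]$. The processes indexed by $t$ and $t+1$ differ only
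in their increments on $[t,t+1]$. Cutting each path at times $t$ and $t+1$,
and conditioning on the increments outside this interval, we obtain
\begin{equation}\label{eq:tele}
e^{sT/2}\bigl(f_\Sigma(T)-f_{\Sigma'}(T)\bigr)
=\sum_{t=0}^{T-1}\bbe\,\Delta\bigl(U(t),U^*(T-1-t)\bigr).
\end{equation}
By \eqref{eq:Dup}, independence and Lemma~\ref{lem:two}, the term of index $t$
lies between $0$ and $C(1+t)^{i-1}(T-t)^{m-j}e^{sT/2}$. Summing gives the
upper bound of the proposition.

\medskip
\emph{Step 3: the lower bound.} We show that, for each fixed large $\rho$ and
all integers $t\ge1$,
\begin{equation}\label{eq:good}
\bbe\bigl[e^{U_i(t)};\,U(t)\in\mathcal A_\rho\bigr]
\ge C_\rho^{-1}\,t^{i-1}e^{st/2}.
\end{equation}
Write $x=U(t-1)$. For $K>0$,
\[
\bbe[e^{x_i};\,x_m-x_i>K]\le e^{-K/2}\,\bbe e^{(x_i+x_m)/2}.
\]
By Lemma~\ref{lem:two} we can thus choose $K$, independently of $t$, such that
\begin{equation}\label{eq:tight}
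\bbe[e^{x_i};\,x_m-x_i\le K]\ge C^{-1}t^{i-1}e^{st/2}.
\end{equation}
Let $\rho\ge\max(K,1)$. On the event $x_m-x_i\le K$, define
$v\in[0,2\rho]^m$ by $v_i=\rho$, $v_j=2\rho-(x_j-x_i)$, and $v_\ell=0$
otherwise. If $B$ were linear with slope $v$ on $[t-1,t]$, we would have
$U_\ell(t)=\max_{\ell'\le\ell}(x_{\ell'}+v_{\ell'})$. This number is at most
$x_i$ for $\ell<i$, equals $x_i+\rho$ for $i\le\ell<j$, and equals $x_i+2\rho$
for $\ell\ge j$.

Suppose only that $|B(t-1+h)-B(t-1)-hv|_\infty\le1/(4m)$ for $0\le h\le1$.
Then the weight of each path, and so each $U_\ell(t)$, differs by at most
$1/2$ from its value in the linear case. It follows that
$U(t)\in\mathcal A_\rho$ and $U_i(t)\ge x_i$. Since $\Sigma$ is positive
definite and $v$ is bounded, the Cameron--Martin formula bounds the
conditional probability of this event, given $x$, below by a positive constant
depending only on $\rho$ and $\Sigma$. Together with \eqref{eq:tight}, this
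proves \eqref{eq:good}.

By reversal,
$\bbe[e^{U^*_j(t)};\,U^*(t)\in\mathcal B_\rho]\ge C_\rho^{-1}t^{m-j}e^{st/2}$
for large $\rho$. Fix $\rho$ for which this bound, \eqref{eq:good} and
\eqref{eq:Dlow} all hold. For large $T$, each term of \eqref{eq:tele} with
$T/3\le t\le2T/3$ is then at least $C^{-1}T^{m-1-(j-i)}e^{sT/2}$. The other
terms are nonnegative, and the lower bound follows.
\end{proof}

When several entries change, those nearest to the diagonal prevail.

\begin{theorem}\label{thm:band}
Let $\Sigma$ and $\Sigma'$ be covariance matrices which are positive definite
on $\one^\perp$, with all diagonal entries equal to $s$. Let $1\le k\le m-1$.
Suppose that $\sigma_{ij}=\sigma'_{ij}$ for $|i-j|<k$, and that
$\sigma_{i,i+k}\le\sigma'_{i,i+k}$ for $1\le i\le m-k$, with at least one
strict inequality. Then $f_\Sigma(T)-f_{\Sigma'}(T)\asymp T^{m-k}$ for large
$T$.
\end{theorem}

\begin{proof}
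Adding the same independent standard Brownian motion to every coordinate shows
that $f_{\Sigma+J}=f_\Sigma$. The segment from $\Sigma+J$ to $\Sigma'+J$ is a
compact set of positive definite matrices. Divide it into $N$ equal steps, and
carry out each step by changing one symmetric pair of entries at a time. For a
large fixed $N$, all the intermediate matrices are positive definite, so
Proposition~\ref{prop:entry} applies to each of these finitely many moves.
There is at least one move with $j-i=k$, and each such move contributes a
positive amount of order $T^{m-k}$. The other moves have $j-i>k$ and
contribute $O(T^{m-k-1})$.
\end{proof}

\begin{theorem}\label{thm:cyclic}
Two cyclic chains on $[m]$ give the same limiting law to
$(LI_n-n/m)/\sqrt n$ if and only if $\Sigma=\Sigma'$. Moreover, for a cyclic
chain and $c>0$,
\[
\frac{LI_n-n/m}{\sqrt n}\Rightarrow\sqrt c\,\lambda_1
\]
if and only if $\operatorname{Re}(z/(1-z))=(mc-1)/2$ for every eigenvalue
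$z\ne1$ of $P$.
\end{theorem}

\begin{proof}
By \eqref{eq:Z} and \eqref{eq:circle}, the matrix $\Sigma$ of a cyclic chain
is a symmetric circulant, whose eigenvalues on $\one^\perp$ are
$(1-|z|^2)/(m|1-z|^2)$. These are positive by aperiodicity. Equal covariances
clearly give equal laws.

Conversely, suppose that $U_m(1)$ has the same law under $\Sigma$ and
$\Sigma'$. The diagonals agree by Lemma~\ref{lem:upper}, and so
$f_\Sigma=f_{\Sigma'}$. If $\Sigma\ne\Sigma'$, let $k$ be the least value of
$|i-j|$ at which they differ. The difference
$\sigma'_{i,i+k}-\sigma_{i,i+k}$ does not depend on $i$, and we may assume it
positive. Theorem~\ref{thm:band} then contradicts $f_\Sigma=f_{\Sigma'}$.

The same argument applies with $\Sigma'=cH$. The last assertion thus follows
from \eqref{eq:gue} and Theorem~\ref{thm:gue}.
\end{proof}

In particular, the top row of a cyclic chain has a GUE limit only if the whole
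tableau does.

\section{Obstructions from Random Matrix Theory}

A limiting law which is not of GUE type might still come from another Gaussian
matrix. By a \emph{Gaussian Hermitian matrix} we mean a random Hermitian
matrix of any finite size, the real and imaginary parts of whose entries are
jointly Gaussian. The mean and the covariance are arbitrary.

The idea of testing such a representation through the lower tail and Brownian
motion in a cone is due to Houdr\'e and Kidonakis \cite{HK}. They compare the
tail exponent with the dimension of the space of matrices, which requires a
bound on the size. We use instead the arithmetic nature of the exponent.
Irrational cone exponents were used in a similar spirit by Bostan, Raschel and
Salvy \cite{BRS}, to show that certain generating functions are not D-finite.

Let $m\ge3$ and $d=m-1$. Let $\mathcal S$ be the convex set of symmetric
matrices $\Sigma$ which vanish on $\one$ and are positive definite on
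$\one^\perp$. For $\Sigma\in\mathcal S$, the process
$Y=(B^{\ell+1}-B^\ell)_{1\le\ell\le d}$ has covariance $t\Gamma$, with
$\Gamma$ positive definite. Consider the cone
$\mathcal K=\Gamma^{-1/2}(0,\infty)^d$. Let $\mu$ be the first Dirichlet
eigenvalue of the spherical Laplacian on $\mathcal K\cap S^{d-1}$, with
positive eigenfunction $\varphi$. Define $\nu>0$ by $\nu(\nu+d-2)=\mu$, so
that $h(x)=|x|^\nu\varphi(x/|x|)$ is harmonic in $\mathcal K$, and put
\[
\kappa(\Sigma)=2\nu+d .
\]
We use the following known fact (\cite[Lemma 1]{BS}, \cite[Lemma 18]{DW}). If
$k_T(x,y)$ is the transition density of standard Brownian motion killed on
leaving $\mathcal K$, then, as $T\to\infty$, $T^{\kappa/2}k_T(x,y)$ converges
to a positive multiple of $h(x)h(y)$, uniformly for $x,y$ in bounded subsets
of $\mathcal K$.

\begin{proposition}\label{prop:small}
For a doubly stochastic chain with $\Sigma\in\mathcal S$, we have
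$\bbp(V^1_\infty\le\varepsilon)\asymp\varepsilon^{\kappa(\Sigma)}$ as
$\varepsilon\downarrow0$.
\end{proposition}

\begin{proof}
With $T=\varepsilon^{-2}$, the probability equals $\bbp(U_m(T)\le1)$, where
\[
U_m(T)=B^m(T)-\min_{0\le t_1\le\dots\le t_d\le T}\ \sum_{\ell=1}^dY^\ell(t_\ell).
\]
For $\eta>0$, let $E_\eta$ be the event that $|Y(T)|_\infty<\eta$ and that
$Y^\ell(t)>-\eta$ for all $\ell$ and all $t\le T$. Since
$\sum_\ell B^\ell=0$, on $E_\eta$ we have $|B^m(T)|\le m\eta$, and so
$U_m(T)\le2m\eta$.

Conversely, let $U_m(T)\le1$. The constant paths give $B^\ell(T)\le1$ for all
$\ell$. Hence $B^\ell(T)\ge1-m$ and $|Y(T)|_\infty\le m$. The path which jumps
from $\ell$ to $\ell+1$ at time $t$ gives $B^{\ell+1}(T)-Y^\ell(t)\le1$, and
so $Y^\ell(t)\ge-m$. Therefore
\[
E_{1/(2m)}\subset\{U_m(T)\le1\}\subset E_{m+1}.
\]
Finally, $\bbp(E_\eta)$ is the integral of
$k_T(\Gamma^{-1/2}(\eta,\dots,\eta)^T,\cdot)$ over the bounded open set
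$\Gamma^{-1/2}(0,2\eta)^d\subset\mathcal K$. For each fixed $\eta$, it is thus
of order $T^{-\kappa/2}=\varepsilon^\kappa$.
\end{proof}

On the matrix side, only rational exponents occur. We need two standard facts
\cite{BCR}. A function defined by a first-order formula in polynomial
inequalities is semialgebraic (Tarski--Seidenberg). A positive semialgebraic
function of $\varepsilon$ is asymptotic, as $\varepsilon\downarrow0$, to a
positive multiple of a rational power of $\varepsilon$ (Puiseux).

\begin{proposition}\label{prop:rational}
Let $M$ be a Gaussian Hermitian matrix. If
$\bbp(\lambda_{\max}(M)\le\varepsilon)\asymp\varepsilon^\kappa$ as
$\varepsilon\downarrow0$, then $\kappa$ is rational.
\end{proposition}

\begin{proof}
Write $M\eqL A(\xi)$, where $A$ is affine and $\xi$ is standard Gaussian in
some $\bbr^N$, $N\ge1$. The sets
\[
F_\varepsilon=\{x\in\bbr^N:\varepsilon I-A(x)\text{ is positive semidefinite}\}
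\]
are closed and convex, and form a semialgebraic family. By assumption,
$\bbp(\xi\in F_\varepsilon)\asymp\varepsilon^\kappa$. Let $x_\varepsilon$ be
the point of $F_\varepsilon$ nearest to the origin. A supporting half-space
gives $\bbp(\xi\in F_\varepsilon)\le e^{-|x_\varepsilon|^2/2}$. If the
semialgebraic function $1+|x_\varepsilon|$ were unbounded near $0$, it would
grow like a negative power of $\varepsilon$, and this probability would decay
faster than any power. So $|x_\varepsilon|\le r$ for some $r$ and all small
$\varepsilon$.

Put $F'_\varepsilon=F_\varepsilon\cap\{|x|\le r+1\}$. By convexity, for every
integer $n\ge1$,
\[
F_\varepsilon\cap\{|x-x_\varepsilon|\le n\}\subset
x_\varepsilon+n(F'_\varepsilon-x_\varepsilon).
\]
Splitting $F_\varepsilon$ into the shells $n-1\le|x-x_\varepsilon|<n$, we get
\[
C^{-1}\operatorname{vol}(F'_\varepsilon)\le\bbp(\xi\in F_\varepsilon)
\le\operatorname{vol}(F'_\varepsilon)\sum_{n\ge1}n^Ne^{-(n-1-r)_+^2/2}.
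\]
Let $v(\varepsilon)$ be the largest volume of a simplex with vertices in
$F'_\varepsilon$. This function is positive and semialgebraic. With respect to
a largest simplex, every point of $F'_\varepsilon$ has barycentric coordinates
in $[-1,1]$, since otherwise it could replace a vertex and increase the
volume. Hence
$v(\varepsilon)\asymp\operatorname{vol}(F'_\varepsilon)\asymp\varepsilon^\kappa$,
and $\kappa$ is rational.
\end{proof}

For $m=3$, the cone $\mathcal K$ is a wedge. If $\alpha$ is its opening, then
$\nu=\pi/\alpha$, so that
\begin{equation}\label{eq:wedge}
\kappa(\Sigma)=2+\frac{2\pi}\alpha,\qquad
\cos\alpha=\frac{D_{12}+D_{23}-D_{13}}{2\sqrt{D_{12}D_{23}}}.
\end{equation}
The GUE has $\alpha=\pi/3$ and $\kappa=8$, the dimension of the space of
traceless Hermitian $3\times3$ matrices. The three-letter chains excluded in
\cite{HK}, for centered matrices of size $3$, are those with $\alpha<\pi/3$.

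\begin{Example}
The transition matrix
\[
P=\frac13\begin{pmatrix}2&1&0\\1&1&1\\0&1&2\end{pmatrix}
\]
has eigenvalues $2/3$ and $0$ on $(1,0,-1)^T$ and $(1,-2,1)^T$. By
\eqref{eq:Z}, the corresponding eigenvalues of $\Sigma$ are $5/3$ and $1/3$.
Thus $D_{12}=D_{23}=4/3$, $D_{13}=10/3$, $\cos\alpha=-1/4$ and
$\kappa\approx5.446$. If $\alpha/\pi$ were rational, $2\cos\alpha=-1/2$ would
be an algebraic integer. So $\kappa$ is irrational, and $V^1_\infty$ does not
have the law of the largest eigenvalue of any Gaussian Hermitian matrix.
\end{Example}

For larger $m$ we have no formula for $\kappa$, and we use perturbation theory
instead. For perturbation methods applied to cone exponents, see also
\cite{HJR}.

\begin{lemma}\label{lem:analytic}
The function $\kappa$ is real-analytic and nonconstant on $\mathcal S$. If
$m\ge4$, it is nonconstant on the circulant matrices of $\mathcal S$.
\end{lemma}

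\begin{proof}
On $L^2((0,\infty)^d)$, consider the closed quadratic form
\[
\mathcal E_\Gamma(g)=\int\bigl(\nabla g^T\Gamma\nabla g
+y^T\Gamma^{-1}y\,g^2\bigr)\,dy,\qquad g\in H^1_0,\quad|y|g\in L^2 .
\]
The substitution $y=\Gamma^{1/2}x$ identifies its operator with
$-\nabla^2+|x|^2$ on $\mathcal K$, with Dirichlet conditions. This operator
has compact resolvent, and its lowest eigenvalue is simple, with a positive
eigenfunction. The positive function $h(x)e^{-|x|^2/2}$ lies in the form
domain and is an eigenfunction with eigenvalue $2\nu+d$. Hence $\kappa$ is the
lowest eigenvalue. The domain of $\mathcal E_\Gamma$ does not depend on
$\Gamma$, and its coefficients are analytic in $\Gamma$. A simple isolated
eigenvalue of such a family of forms is analytic
\cite[Chapter VII, \S4]{Ka}. (The proof, by Riesz projections, is the same for
one parameter or for several.)

For $m=3$, \eqref{eq:wedge} shows that $\kappa$ is nonconstant. Let $m\ge4$,
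and let $w\in(0,\infty)^d$. By the Cauchy--Schwarz inequality, and since
$\langle w,y\rangle\ge w_1y_1$ on the orthant, the integrand of
$\mathcal E_\Gamma(g)$ is at least
\[
\frac{(\Gamma\nabla g)_1^2}{\Gamma_{11}}+\frac{w_1^2y_1^2g^2}{w^T\Gamma w}
\ \ge\ -\frac{w_1y_1\,(\Gamma\nabla(g^2))_1}{\sqrt{\Gamma_{11}\,w^T\Gamma w}} .
\]
Integrating by parts, for smooth $g$ of compact support, we obtain
\begin{equation}\label{eq:kappalow}
\kappa\ge w_1\sqrt{\Gamma_{11}/(w^T\Gamma w)} .
\end{equation}
Take $w_\ell=1-\cos(2\pi\ell/m)$ and $\zeta=e^{4\pi\sqrt{-1}/m}$. Since $2$ is
not congruent to $0$ or $\pm1$ modulo $m$, and $w_m=0$, we have $\zeta\ne1$
and $\sum_{\ell=1}^dw_\ell\zeta^\ell=0$. The circulant matrix
$\Sigma_0=(\cos(4\pi(i-j)/m))_{i,j}$ has quadratic form
$|\sum_\ell x_\ell\zeta^\ell|^2$, and so $\Sigma_0+\delta H\in\mathcal S$ for
$\delta>0$. For these matrices, as $\delta\downarrow0$,
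\[
\Gamma_{11}\to|\zeta-1|^2>0,\qquad
w^T\Gamma w\to|\zeta-1|^2\Bigl|\sum_{\ell=1}^dw_\ell\zeta^\ell\Bigr|^2=0 .
\]
By \eqref{eq:kappalow}, $\kappa(\Sigma_0+\delta H)\to\infty$.
\end{proof}

\begin{theorem}\label{thm:generic}
For Lebesgue-almost every doubly stochastic $m\times m$ matrix $P$ with
$m\ge3$, and for Lebesgue-almost every cyclic transition matrix $P$ with
$m\ge4$, the limiting law of $(LI_n-n/m)/\sqrt n$ is not the law of the
largest eigenvalue of any Gaussian Hermitian matrix.
\end{theorem}

\begin{proof}
In either class, the matrices with positive entries form a convex, relatively
open set $\Omega$ of full measure. For $P\in\Omega$, \eqref{eq:Z} gives
$m(I-P)^T\Sigma(I-P)=I-P^TP$. The right-hand side is positive definite on
$\one^\perp$, because $P^TP$ is symmetric and stochastic, with positive
entries. So $P\mapsto\Sigma$ is an analytic map from $\Omega$ to $\mathcal S$,
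with circulant values in the cyclic case.

Its image contains a neighborhood of $H/m$ in $\mathcal S$, or in the
circulant part of $\mathcal S$, respectively. Indeed, given $\Sigma$ near
$H/m$, define $P$ by $P\one=\one$ and by $P=I-2(m\Sigma+H)^{-1}$ on
$\one^\perp$. This matrix is symmetric and close to $J/m$, it is circulant if
$\Sigma$ is, and it satisfies \eqref{eq:Z}.

By Lemma~\ref{lem:analytic} and analytic continuation, $\kappa$ is not
constant on that neighborhood. Thus $P\mapsto\kappa(\Sigma)$ is analytic and
nonconstant on $\Omega$, and each of its level sets has measure zero. In
particular, $\kappa(\Sigma)$ is irrational for almost every $P$.
Propositions~\ref{prop:small} and \ref{prop:rational} finish the proof.
\end{proof}

The ranges of $m$ cannot be enlarged, since doubly stochastic chains with
$m=2$ and cyclic chains with $m=3$ have GUE limits \cite{ChG,HL1}.

We turn to the conjecture of \cite[Section 7]{HL1}. Suppose that no three
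letters have the same stationary probability. Form a block-diagonal Hermitian
matrix, with diagonal $B(1)$ and one block for each value of the probability.
In the block of a pair $i<j$ of equally probable letters, let the real and
imaginary parts of the off-diagonal entry be $N(0,D_{ij}/4)$, independent of
each other and of everything else. The conjecture is that $R_\infty$ has the
law of the eigenvalues, listed block by block in decreasing order of
probability. The case of one block is treated in \cite{HL1}, and blockwise
representations are also obtained in \cite{HK}.

\begin{proposition}\label{prop:blocks}
The conjectured identity in law holds if and only if the variables
$B^i(1)-B^j(1)$ attached to distinct pairs of equally probable letters are
uncorrelated.
\end{proposition}

\begin{proof}
For one such pair, put $X=B^i-B^j$, $\bar X=\max_{[0,1]}X$ and
$\xi=4\bar X(\bar X-X(1))$. By definition, the two corresponding coordinates
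of $R_\infty$ are
\[
\tfrac12\bigl(B^i(1)+B^j(1)\bigr)\pm\tfrac12\sqrt{X(1)^2+\xi}\,.
\]
Given $B(1)$, the process $X$ is a Brownian bridge, and $\bar X$ exceeds
$x\ge\max(0,X(1))$ with probability $\exp(-2x(x-X(1))/D_{ij})$. So $\xi$ is
exponential with mean $2D_{ij}$, and independent of $B(1)$. (If $D_{ij}=0$,
then $\xi=0$.) The eigenvalues of the block are given by the same formula,
with $\xi$ replaced by four times the squared modulus of the off-diagonal
entry, which has the same law. If the differences are uncorrelated, the
bridges are independent, and the conjectured identity follows.

Suppose now that two pairs give processes $X,X'$ with correlation
$\varrho\ne0$. The covariance of the two squared gaps, $X(1)^2+\xi$ and
$X'(1)^2+\xi'$, differs from its value in the matrix model by
$\Cov(\xi,\xi')$. It suffices to show that this is not zero, and we may scale
$X$ and $X'$ to be standard.

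Condition on $B(1)$. Then $\xi=F(\beta)$ and $\xi'=F'(\beta_\varrho)$, where
$(\beta,\beta_u)$ denotes a pair of standard bridges with correlation $u$.
Both $F$ and $F'$ are polynomials in Lipschitz functionals. The Gaussian
interpolation identity, which follows by expanding in Wiener chaos, therefore
gives
\[
\Cov\bigl(F(\beta),F'(\beta_\varrho)\bigr)
=\int_0^\varrho\bbe\langle\nabla F(\beta),\nabla F'(\beta_u)\rangle\,du,
\]
with gradients taken in the Cameron--Martin space of the bridge. The
derivative of $F$ in a direction $g$ is $4(2\bar X-X(1))g(t_*)$, where
$t_*\in(0,1)$ is the almost surely unique time of the maximum. The inner
product is thus
\[
16\,(2\bar X-X(1))(2\bar X'-X'(1))\,(t_*\wedge t'_*-t_*t'_*)>0 .
\]
So the conditional covariance has the strict sign of $\varrho$. The
conditional means of $\xi$ and $\xi'$ are constant, and hence
$\Cov(\xi,\xi')\ne0$.
\end{proof}

\begin{Example}
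Let $\bpi=(\frac13,\frac13,\frac16,\frac16)$, $f=(1,-1,0,0)^T$,
$g=(0,0,1,-1)^T$, and $p_{ij}=\pi_j(1+\frac12(f_ig_j+g_if_j))$. This chain is
reversible, with $Pf=g/3$ and $Pg=f/6$. Therefore
$f^T\Sigma g=2\sum_{k\ge1}\sum_i\pi_if_i(P^kg)_i>0$, and the conjecture fails
for this chain.
\end{Example}

\section{Concluding Remarks}

The results above leave the following questions open.

\medskip
\noindent\textbullet\quad Theorem~\ref{thm:shape} does not say which
relabelings preserve the law. For doubly stochastic chains with $m=3$ and
$\Sigma\in\mathcal S$, it recovers the triangle with sides $\sqrt{D_{ij}}$,
and Proposition~\ref{prop:small} with \eqref{eq:wedge} recovers its angle at
the letter $2$. So $\Sigma$ is determined up to reversal of the alphabet. We
do not know whether this remains true for $m\ge4$.

\medskip
\noindent\textbullet\quad For an arbitrary chain, the proof of
Theorem~\ref{thm:gue} shows that $V^1_\infty\eqL\sqrt c\,\lambda_1$ forces
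$\bpi$ to be uniform and the diagonal of $\Sigma$ to be constant. For $m\le3$
this already gives $\Sigma=cH$. For non-cyclic chains with $m\ge4$, we have
not proved that the top row suffices. The difficulty is that deviations of
opposite signs, at the same distance from the diagonal, might cancel.

\medskip
\noindent\textbullet\quad Theorem~\ref{thm:generic} leaves out a null set,
which contains the chains with rational $\kappa(\Sigma)$. It remains to decide
whether a doubly stochastic chain with $\Sigma\in\mathcal S$ can have a
Gaussian matrix representation without having the GUE limit.

\begin{thebibliography}{99}

\bibitem{BS} Ba\~nuelos, R. and Smits, R.G., ``Brownian motion in cones,''
{\it Probab. Theory Related Fields}, vol. 108, pp. 299--319, 1997.

\bibitem{Ba} Baryshnikov, Y., ``GUEs and queues,''
{\it Probab. Theory Related Fields}, vol. 119, pp. 256--274, 2001.

\bibitem{BCR} Bochnak, J., Coste, M., and Roy, M.-F.,
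{\it Real algebraic geometry}. Berlin: Springer, 1998.

\bibitem{BRS} Bostan, A., Raschel, K., and Salvy, B., ``Non-D-finite
excursions in the quarter plane,'' {\it J. Combin. Theory Ser. A}, vol. 121,
pp. 45--63, 2014.

\bibitem{ChG} Chistyakov, G.P. and G\"otze, F., ``Distribution of the shape of
Markovian random words,'' {\it Probab. Theory Related Fields}, vol. 129,
pp. 18--36, 2004.

\bibitem{DW} Denisov, D. and Wachtel, V., ``Random walks in cones,''
{\it Ann. Probab.}, vol. 43, pp. 992--1044, 2015.

\bibitem{GTW} Gravner, J., Tracy, C.A., and Widom, H., ``Limit theorems for
height fluctuations in a class of discrete space and time growth models,''
{\it J. Statist. Phys.}, vol. 102, pp. 1085--1132, 2001.

\bibitem{HJR} Hillairet, L., Jenne, H., and Raschel, K., ``Lattice walks
confined to an octant in dimension 3: (non-)rationality of the second critical
exponent,'' arXiv:2112.03567.

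\bibitem{HK} Houdr\'e, C. and Kidonakis, D., ``Markovian random words, a
Gaussian random matrix model and beyond,'' arXiv:2610.12950, 2026.

\bibitem{HL1} Houdr\'e, C. and Litherland, T.J., ``On the limiting shape of
Markovian random Young tableaux,'' arXiv:0810.2982, 2008.

\bibitem{HL2} Houdr\'e, C. and Litherland, T.J., ``On the limiting shape of
Young diagrams associated with Markov random words,''
{\it Markov Process. Related Fields}, vol. 26, 2020; arXiv:1110.4570.

\bibitem{HX} Houdr\'e, C. and Xu, H., ``On the limiting shape of Young
diagrams associated with inhomogeneous random words,'' arXiv:0901.4138.

\bibitem{ITW} Its, A.R., Tracy, C.A., and Widom, H., ``Random words, Toeplitz
determinants, and integrable systems. I,'' in {\it Random matrix models and
their applications}, pp. 245--258, Cambridge Univ. Press, 2001.

\bibitem{Jo} Johansson, K., ``Discrete orthogonal polynomial ensembles and the
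Plancherel measure,'' {\it Ann. of Math. (2)}, vol. 153, pp. 259--296, 2001.

\bibitem{Ka} Kato, T., {\it Perturbation theory for linear operators}, second
ed. Berlin: Springer, 1976.

\bibitem{Ke} Kerov, S.V., {\it Asymptotic representation theory of the
symmetric group and its applications in analysis}. Providence: Amer. Math.
Soc., 2003.

\bibitem{Ku} Kuperberg, G., ``Random words, quantum statistics, central
limits, random matrices,'' {\it Methods Appl. Anal.}, vol. 9, pp. 99--118,
2002.

\bibitem{Pi} Pickands, J., ``Upcrossing probabilities for stationary Gaussian
processes,'' {\it Trans. Amer. Math. Soc.}, vol. 145, pp. 51--73, 1969.

\bibitem{Sl} Slepian, D., ``The one-sided barrier problem for Gaussian
noise,'' {\it Bell System Tech. J.}, vol. 41, pp. 463--501, 1962.

\bibitem{TW} Tracy, C.A. and Widom, H., ``On the distributions of the lengths
of the longest monotone subsequences in random words,''
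{\it Probab. Theory Related Fields}, vol. 119, pp. 350--380, 2001.

\end{thebibliography}
\end{document}
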